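\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks,bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\law}{\underset{\mathcal{L}}{=}}

\title{On the Rosenbaum--Yor triplet:\\
a short proof by adding two passage times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Rosenbaum and Yor found the law of a triplet attached to the uniformly sampled pseudo-Brownian bridge by computing Mellin transforms. We obtain this law directly from the Markov property. Cutting the path at the sampling time produces two first passage densities, and their convolution is, after scaling, the required density. No transform is used and no integral has to be computed.
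\end{abstract}

\section{Introduction and main result}\label{intro}

Consider a standard Brownian motion $(B_t,~t\geq 0)$, its local time $(L_t,~t\geq 0)$ at zero, and
$$\tau_1=\inf\{t,~L_t>1\}.$$
Following Biane, Le Gall and Yor \cite{bly}, the process $(B_{u\tau_1}/\sqrt{\tau_1},~u\leq 1)$ is called the pseudo-Brownian bridge. We observe it at a time $U$ which is uniform on $[0,1]$ and independent of $B$. Writing $\law$ for equality in law, the main theorem of Rosenbaum and Yor \cite{ry1} reads as follows.

\begin{theorem}[Rosenbaum and Yor]\label{main}
If $\Lambda$ is uniform on $[0,1]$ and independent of $(B_1,L_1)$, then
$$\Big(\frac{B_{U\tau_1}}{\sqrt{\tau_1}},\frac{1}{\sqrt{\tau_1}},L_{U\tau_1}\Big)\law\Big(\frac{1}{2}B_1,L_1,\Lambda\Big).$$
\end{theorem}

\noindent This identity explains the centering property discovered in \cite{ery} for Brownian motion sampled before a hitting time. It also leads to explicit formulas for the bridge, the meander and the three dimensional Bessel process, see \cite{ry2} and the survey \cite{ry3}.\\

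\noindent The purpose of this note is to give a simpler proof. The idea is to cut the path at a time $s<\tau_1$ where $(B_s,L_s)=(x,l)$. The part before $s$ contributes the density of a Brownian passage time over the distance $|x|+l$, and the part after $s$ that of a passage time over the distance $|x|+1-l$. Integrating in $s$ adds the two distances:
$$(|x|+l)+(|x|+1-l)=2|x|+1.$$
Since $l$ has disappeared, $L_{U\tau_1}$ is uniform and independent of the other two variables. Since $|x|$ is counted twice, a factor $1/2$ appears in the theorem.\\

\noindent The closest earlier argument is the original one, \cite[Section 2]{ry1}, which is the only proof of Theorem \ref{main} that we know in print (its authors mention having found others). It also integrates over the sampling time and uses facts (a) and (b) below, and the cancellation of $l$ occurs there inside a Laplace transform. It needs in addition the law of $(|B|,L)$ at an exponential time, the Mellin transform of $(|B_1|,L_1)$, a Gamma integral for negative powers of $\tau_1$, optional stopping for an exponential martingale, two inverse Gaussian integrals, and uniqueness for Mellin transforms. Here all of these are replaced by the additivity of passage times.\\

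\noindent Convolving passage densities is itself a classical device. Pitman \cite{pitmanlt} uses it to derive the law of the local time of a bridge at a given level, and Mount and Fatkullin \cite{mf} use it for bridges conditioned on their local time. The two passages over the distance $|x|$ echo Bismut's description of an excursion seen from a marked time \cite{bismut}. For uniform sampling of Brownian paths in general, see \cite{pitmanunif}. We use no result from these works.\\

\noindent Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{appli} records two by-products of the proof, and Section \ref{conclusion} concludes.

\section{Proof of Theorem \ref{main}}\label{proof}

For $a>0$, the first passage time of a Brownian motion above the level $a$ has the density
$$q_a(t)=\frac{a}{\sqrt{2\pi t^3}}\,\mathrm{e}^{-a^2/(2t)},\qquad t>0.$$
We rely on three textbook facts.
\begin{itemize}
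\item[(a)] \emph{L\'evy's theorem} \cite[Chapter VI, Section 2]{revuzyor}. The process $W=L-|B|$ is a Brownian motion with respect to the filtration $(\mathcal{F}_t)$ of $B$, and $L_t=\sup_{s\leq t}W_s$.
\item[(b)] \emph{The reflection principle.} For $s>0$, the pair $(B_s,L_s)$ has the density $q_{|x|+l}(s)$ at $(x,l)\in\R\times(0,\infty)$. Indeed, $W_s$ and its running maximum have the joint density $2q_{2l-w}(s)$ for $l>\max(w,0)$ \cite[Proposition 2.8.1]{ks}, and $(B_s,L_s)\law(-B_s,L_s)$.
\item[(c)] \emph{Passage times add.} For $a,b>0$, the strong Markov property at the passage time of level $a$ gives
$$\int_0^t ds\,q_a(s)\,q_b(t-s)=q_{a+b}(t).$$
\end{itemize}

\subsection{Step 1: Cutting the path at a fixed time}

By (a), $\tau_1$ is the first passage time of $W$ above $1$. Fix $s>0$. The events $\{s<\tau_1\}$ and $\{L_s<1\}$ agree almost surely, because $\PP[L_s=1]=0$. On them, $\tau_1-s$ is the first passage time of the Brownian motion $(W_{s+r}-W_s,~r\geq 0)$, which is independent of $\mathcal{F}_s$, above the level
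$$1-W_s=|B_s|+1-L_s>0.$$
Combining this with (b), we find that on $\{s<\tau_1\}$,
\begin{equation}\label{cut}
\PP[B_s\in dx,~\tau_1\in dt,~L_s\in dl]=q_{|x|+l}(s)\,q_{|x|+1-l}(t-s)\,dx\,dt\,dl,
\end{equation}
where $x\in\R$, $t>s$ and $0<l<1$.

\subsection{Step 2: Adding the two passage times}

Given $B$, the time $U\tau_1$ is uniform on $[0,\tau_1]$. Hence, for any Borel function $f\geq 0$, Tonelli's theorem and \eqref{cut} give
\begin{align*}
\E\big[f(B_{U\tau_1},\tau_1,L_{U\tau_1})\big]&=\int_0^{\infty}ds\,\E\Big[\frac{f(B_s,\tau_1,L_s)}{\tau_1}\mathbf{1}_{\{s<\tau_1\}}\Big]\\
&=\int_{\R}dx\int_0^{\infty}dt\int_0^1dl\,\frac{f(x,t,l)}{t}\int_0^tds\,q_{|x|+l}(s)\,q_{|x|+1-l}(t-s).
\end{align*}
By (c), the integral in $s$ equals $q_{2|x|+1}(t)$. So $(B_{U\tau_1},\tau_1,L_{U\tau_1})$ has the density
\begin{equation}\label{key}
\frac{1}{t}\,q_{2|x|+1}(t),\qquad x\in\R,\quad t>0,\quad 0<l<1.
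\end{equation}

\subsection{Step 3: Scaling}

Put $y=2x/\sqrt{t}$ and $z=1/\sqrt{t}$, that is $x=y/(2z)$ and $t=z^{-2}$. Then
$$dx\,dt=z^{-4}\,dy\,dz\qquad\text{and}\qquad\frac{1}{t}\,q_{2|x|+1}(t)=z^4\,q_{|y|+z}(1).$$
Therefore $(2B_{U\tau_1}/\sqrt{\tau_1},\,1/\sqrt{\tau_1},\,L_{U\tau_1})$ has the density $q_{|y|+z}(1)$ at $(y,z,l)\in\R\times(0,\infty)\times(0,1)$. By (b), this is the density of $(B_1,L_1,\Lambda)$, and the theorem is proved.\qed

\section{Applications}\label{appli}

\subsection{Three independent variables}

The independence property stated in \cite[Corollary 1.2]{ry1} for the pseudo-Brownian bridge can be read from \eqref{key}, without going through Theorem \ref{main}.

\begin{corollary}[Rosenbaum and Yor]
The variables $|B_{U\tau_1}|$, $L_{U\tau_1}$ and $(1+2|B_{U\tau_1}|)/\sqrt{\tau_1}$ are independent. Their respective densities are
$$\frac{2}{(1+2x)^2}\mathbf{1}_{\{x>0\}},\qquad\mathbf{1}_{\{0<l<1\}},\qquad\sqrt{\frac{2}{\pi}}\,r^2\mathrm{e}^{-r^2/2}\mathbf{1}_{\{r>0\}}.$$
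\end{corollary}

\begin{proof}
For fixed $x$, set $a=1+2|x|$ and $t=a^2/r^2$. Then
$$\frac{1}{t}\,q_a(t)\,dt=\frac{1}{a^2}\sqrt{\frac{2}{\pi}}\,r^2\mathrm{e}^{-r^2/2}\,dr,$$
so \eqref{key} becomes a product. Passing from $x$ to $|x|$ doubles the first factor.
\end{proof}

\subsection{Keeping the sampling time}

If the integration in $s$ is left out, the proof gives the joint law of the triplet and $U$.

\begin{corollary}
The vector $(2B_{U\tau_1}/\sqrt{\tau_1},\,1/\sqrt{\tau_1},\,L_{U\tau_1},\,U)$ has the density
$$q_{|y|/2+lz}(u)\,q_{|y|/2+(1-l)z}(1-u)$$
at $(y,z,l,u)\in\R\times(0,\infty)\times(0,1)^2$.
\end{corollary}

\begin{proof}
In Step 2, let $f$ depend also on $U=s/\tau_1$, and substitute $s=ut$. This shows that $(B_{U\tau_1},\tau_1,L_{U\tau_1},U)$ has the density $q_{|x|+l}(ut)\,q_{|x|+1-l}((1-u)t)$. Now change variables as in Step 3, and apply the relation $q_a(v/z^2)=z^2q_{az}(v)$ to each factor.
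\end{proof}

\section{Conclusion}\label{conclusion}

Theorem \ref{main} comes down to one remark: the density \eqref{key} is $1/t$ times the density of $(B_t,L_t)$ at the point $(2x,1)$. Thus the two sides of the identity are described by the same passage density, and neither has to be transformed in order to be compared with the other.

\end{document}
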